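# Posterior predictive Kolmogorov–Smirnov p-values are calibrated to order 1/n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Tokdar proved that the posterior predictive p-value of the Kolmogorov–Smirnov statistic with estimated parameters satisfies $P(p\le\alpha)=\alpha+o(1)$. For smooth i.i.d. and regression models we prove that the error is $O(\alpha(\log n)^C/n)$, plus a term smaller than every power of $1/n$. The estimator need not be efficient, and the same bound holds for the parametric bootstrap. In exponential families we remove the logarithms and compute the coefficient of $1/n$. This shows that the order $1/n$ is optimal, and it answers a question of Lockhart for this statistic.

## 1. Introduction

Let $Y_1,\dots,Y_n$ be independent with continuous distribution functions $F_i(\cdot\,;\theta)$, where $\theta$ lies in an open set $\Theta\subset\mathbb R^k$. For $u\in[0,1]^n$ put
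$$Z_u(v)=n^{-1/2}\sum_i\big(1\{u_i\le v\}-v\big),\qquad K(u)=\sup_{0\le v\le1}|Z_u(v)|.$$
Given an estimator $\hat\theta$, let $\hat U_i=F_i(Y_i;\hat\theta)$ and $T=K(\hat U)$. This is the generalized Kolmogorov–Smirnov (KS) statistic of [1]. For i.i.d. data it is the classical KS statistic with estimated parameters.

For a data-dependent probability measure $\Pi$ on $\Theta$, define
$$p=\int P_\vartheta(T^{\rm rep}\ge T)\,\Pi(d\vartheta),$$
where $T^{\rm rep}$ is the same statistic computed from a fresh sample. If $\Pi$ is the posterior, $p$ is the posterior predictive p-value $p_{\rm post}$. If $\Pi$ is the point mass at the maximum likelihood estimator (MLE), it is the parametric bootstrap p-value $p_{\rm boot}$.

### Previous results

Robins, van der Vaart and Ventura [2] found the limiting law of posterior predictive p-values for asymptotically normal statistics. Shen and Tokdar [1], building on [3], proved that $p_{\rm post}$ is asymptotically uniform for the KS statistic. They assume an efficient estimator and, in regression, an entropy condition. They give no rate. Asymptotic validity of the parametric bootstrap is proved in [4–7]. The finite-sample bounds of [8, 9] lose a factor of two and hold on average over the prior. The frequentist bounds of [10, 11] concern different sampling procedures.

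Davidson and MacKinnon [12] showed that a bootstrap test gains a factor $n^{-1/2}$ when its statistic is asymptotically independent of the fitted parameter. Their argument presupposes smooth asymptotic expansions, which to my knowledge are not available for $T$ in general. In exponential families, Lockhart [13] proved first-order agreement between conditional and bootstrap goodness-of-fit tests. In his Remark 1 he suggests that "the agreement extends to some higher order expansion", and leaves this open.

I know of no earlier proof of a calibration error $o(n^{-1/2})$ for $p_{\rm post}$ or $p_{\rm boot}$ when the limit law of $T$ depends on $\theta$.

### Method

The supremum defining $T$ does not depend on the exact positions of residuals in regions where $|Z_{\hat U}|$ is well below its maximum. We perturb those residuals by an auxiliary $k$-dimensional Gaussian vector. This leaves $T$ unchanged, but gives the residuals and the estimator an explicit joint density whose logarithm varies slowly with $\theta$. No Edgeworth expansion is needed. The change of variables is related to Skovgaard's density formula [14] and to the randomized estimating equation of Barber and Janson [10].

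## 2. Results

Put $L=\lceil\log n\rceil$, and write $\tilde O(a_n)$ for $O(a_nL^C)$ with some constant $C$. A sequence is *negligible* if it is $O(n^{-A})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible $P_\theta$-probability.

All bounds are uniform in $i$ and in parameter values in a closed ball $B$ about a fixed $\theta_0$. We shrink $B$ finitely many times without comment, and take $n$ large.

Functions $h_i(y;\theta)$ are *tempered* if they are $C^\infty$ and every partial derivative, including that of order zero, is bounded by $C(1+|y|)^C$. The constant may depend on the derivative, but not on $i$ or $n$. A function of $u\in(0,1)$ is tempered if it is tempered as a function of $\operatorname{logit}u$.

**(R1) Model.** After an increasing transformation of the response that does not depend on $\theta$, $Y_i$ has density $f_i=e^{l_i(y;\theta)}$ on $\mathbb R$. The $l_i$ are tempered, and $\operatorname{sign}(y)\,\partial_yl_i\le-c<0$ for $|y|\ge C$. The average Fisher information $I_n(\theta_0)$ has eigenvalues at least $c$.

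**(R2) Estimator.** Let
$$\mathcal E(y,\vartheta)=n^{-1/2}\Big[e_0(\vartheta)+\sum_{i=1}^ne_i(y_i;\vartheta)\Big]\in\mathbb R^k,$$
where the $e_i$ are tempered and $E_\vartheta e_i(Y_i;\vartheta)=0$ for $i\ge1$. The matrix $A_n(\vartheta)=-n^{-1}\sum_{i\ge1}E_\vartheta\partial_\vartheta e_i$ satisfies $\|A_n(\theta_0)^{-1}\|\le C$. For every $\epsilon>0$, w.o.p. $\mathcal E(Y,\hat\theta)=0$ and $|\hat\theta-\theta|<\epsilon$.

**(R3) Reference measure.** One of the following holds.

- $\Pi$ is the posterior for a prior whose density $\pi$ is positive and Lipschitz on $B$, and $E_\theta\Pi(|\vartheta-\theta|>\epsilon)$ is negligible for every $\epsilon>0$.
- $\Pi$ is the point mass at an estimator that satisfies (R2) for the likelihood equation.

Condition (R2) allows the MLE, posterior modes and inefficient moment estimators. Section 7 verifies all the conditions, with the MLE, for the Gamma model and the Gamma regression studied in [1].

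**Theorem 1.** Under (R1)–(R3) there are a constant $C$ and a negligible sequence $\nu_n$ such that, for all $\theta$ in a neighbourhood of $\theta_0$ and all $\alpha\in[0,1]$,
$$\boxed{\;|P_\theta(p\le\alpha)-\alpha|\le C\alpha\,\frac{(\log n)^C}{n}+\nu_n.\;}$$

Thus the *relative* error is $\tilde O(1/n)$ at all levels $\alpha\ge n^{-A}$, for any fixed $A$.

Next consider i.i.d. data from an exponential family $l(y;\theta)=\theta^\top\tau(y)-\Lambda(\theta)+l_0(y)$, with information $I=\nabla^2\Lambda$. Let $\psi(\theta,u)$ be the score evaluated at the $u$-quantile, and let $\mathbb B$ be a Brownian bridge. Define
$$\mathbb Z_\theta(v)=\mathbb B(v)-\Big(\int_0^v\psi\,du\Big)^{\!\top}I^{-1}\int_0^1\psi\,d\mathbb B,\qquad H(t|\theta)=P(\|\mathbb Z_\theta\|_\infty\le t).$$
Let $t_\alpha$ solve $H(t_\alpha|\theta)=1-\alpha$. Let $p_{\rm cond}$ be the exact p-value of $T$ conditional on $\sum_i\tau(Y_i)$.

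**Theorem 2.** In this setting assume (R1)–(R3), with $\hat\theta$ the MLE and $\pi\in C^2(B)$. Then $H$ is $C^2$ in $\theta$. With derivatives taken in $\theta$ at fixed $t$, put
$$\Delta_{\rm post}(t,\theta)=\frac1\pi\operatorname{div}\big(\pi I^{-1}\nabla H\big),\qquad \Delta_{\rm boot}(t,\theta)=\frac12\operatorname{div}\big(I^{-1}\nabla H\big).$$
For either p-value and the corresponding $\Delta$, w.o.p.
$$p=p_{\rm cond}-\Delta(T,\theta)/n+o(1/n).$$
Moreover, uniformly in $\alpha\in(0,1)$,
$$\boxed{\;P_\theta(p\le\alpha)=\alpha+\Delta(t_\alpha,\theta)/n+o(1/n).\;}$$

**Corollary 3 (optimality).** In the two-parameter Gamma model there are $\theta_0$, $\alpha$ and a line in $\mathbb R^2$ with the following property. Let $\pi$ be a proper prior density, positive and $C^2$ near $\theta_0$, with $\nabla\log\pi(\theta_0)$ off that line. Then, with $\hat\theta$ the MLE, $n\{P_{\theta_0}(p_{\rm post}\le\alpha)-\alpha\}$ has a nonzero limit.

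These results assume more smoothness than [1]. They do not cover the posterior mean as the estimator inside $T$, and I do not remove the logarithms outside exponential families. Under the hypotheses of [1] itself, one of our lemmas gives the following improvement.

**Proposition 4.** Theorem 2 of [1] remains true without its entropy assumption A12.

## 3. Preliminary estimates

Let $Q_i(u;\theta)$ be the quantile function. Under $P_\theta$, the variables $U_i=F_i(Y_i;\theta)$ are independent and uniform.

**Lemma 5.** The functions $\operatorname{logit}F_i(y;\theta)$ and $Q_i(u;\theta)$ are tempered.

*Proof.* For $y\ge C$, write $1-F_i=e^{l_i}\varrho_i$, where
$$\varrho_i(y;\theta)=\int_0^\infty e^{l_i(y+t;\theta)-l_i(y;\theta)}dt.$$
The integrand is at most $e^{-ct}$. Hence $\varrho_i\le1/c$, and all derivatives of $\varrho_i$ grow at most polynomially. The polynomial bound on $\partial_yl_i$ gives $\varrho_i\ge c'(1+y)^{-C'}$. So $\operatorname{logit}F_i$ is tempered on this half-line, with $y$-derivative $1/(F_i\varrho_i)\ge c$.

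The left tail is symmetric. On $[-C,C]$, the functions $f_i$, $F_i$ and $1-F_i$ are bounded below. Thus $\operatorname{logit}F_i$ is tempered, with $y$-derivative bounded below. Implicit differentiation gives the claim for its inverse. ∎

For $h=(h_i)$ and $u\in(0,1)^n$, write
$$\mathbb G_uh=n^{-1/2}\sum_i\Big(h_i(u_i)-\int_0^1h_i\Big).$$

**Lemma 6.** Suppose $h_i(\vartheta,u)$ and $\partial_\vartheta h_i$ are bounded by $C(1+|\operatorname{logit}u|)^C$, for $\vartheta$ in a fixed compact convex subset of a Euclidean space. Then w.o.p. $\sup_\vartheta|\mathbb G_Uh(\vartheta,\cdot)|\le L$.

*Proof.* W.o.p. all $|\operatorname{logit}U_i|\le L^2$, and truncating there changes the means negligibly. For fixed $\vartheta$, Bernstein's inequality bounds the probability of exceeding $L/2$ by $Ce^{-cL^2}$. Take a union bound over a $1/n$-net. The error between net points is $\tilde O(n^{-1/2})$. ∎

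Let $\ell$ be the log-likelihood, and put
$$V=n^{-1/2}I_n(\theta)^{-1}\nabla\ell(\theta),\qquad N=\{\vartheta:|\vartheta-\theta|\le L^2/\sqrt n\}.$$

**Lemma 7.** W.o.p. $|\hat\theta-\theta|=O(L/\sqrt n)$, the mass $\Pi(N^c)$ is bounded by a negligible sequence, and
$$\int_N(\vartheta-\theta)\,\Pi(d\vartheta)=V/\sqrt n+\tilde O(1/n).$$

*Proof.* Apply Lemma 6 to $e_i$, $l_i$ and their parameter derivatives. It gives $\mathcal E(Y,\theta)=O(L)$ and $V=O(L)$. For $|\vartheta-\theta|\le\epsilon$ it gives $n^{-1/2}\partial_\vartheta\mathcal E=-A_n(\theta)+O(\epsilon)+o(1)$. Taking $\epsilon$ small proves the first claim.

For $|h|\le\epsilon\sqrt n$, with $I_n=I_n(\theta)$, Taylor's formula gives
$$\ell(\theta+h/\sqrt n)-\ell(\theta)=h^\top I_nV-\tfrac12h^\top I_nh+O\big(n^{-1/2}(L|h|^2+|h|^3)\big),\tag{1}$$
$$n^{-1/2}\nabla\ell(\theta+h/\sqrt n)=I_n(V-h)+O\big(n^{-1/2}(L|h|+|h|^2)\big).\tag{2}$$
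Equation (2) settles the bootstrap case.

For small $\epsilon$, (1) is at most $-c|h|^2$ on $L^2\le|h|\le\epsilon\sqrt n$. On $|h|\le L^2$, the posterior density of $h$ is proportional to the $\mathcal N(V,I_n^{-1})$ density times $1+\tilde O(n^{-1/2})$. With (R3) and Markov's inequality, this settles the posterior case. ∎

The next lemma does not use (R1)–(R3). Its proof is a bracketing argument of the kind used for residual empirical processes in [15]. Put
$$q_i(v,\eta)=P_\theta(F_i(Y_i;\eta)\le v),\qquad R(v,\eta)=n^{-1/2}\sum_i\big[1\{F_i(Y_i;\eta)\le v\}-q_i(v,\eta)\big].$$

**Lemma 8.** Suppose $\sup_y|F_i(y;\eta)-F_i(y;\eta')|\le C|\eta-\eta'|$. Let $\rho_n\le L^2/\sqrt n$, and let $\omega_n$ bound $|q_i(v,\eta)-q_i(v',\eta)|$ for $|v-v'|\le1/n$ and $|\eta-\theta|\le\rho_n$. Then w.o.p.
$$\sup_{v\in[0,1],\ |\eta-\theta|\le\rho_n}|R(v,\eta)-Z_U(v)|=O(n^{-1/5}+\sqrt n\,\omega_n).$$

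*Proof.* The indicators at $\eta$ and at $\theta$ differ only if $|U_i-v|\le C\rho_n$. Their difference therefore has variance $O(\rho_n)$. By Bernstein's inequality, w.o.p. $|R(v,\eta')-R(v,\theta)|\le n^{-1/5}$ for all integer multiples $v$ of $1/n$ and all $\eta'$ in a $1/n$-net of the ball.

For general $(v,\eta)$, choose such points $\eta',v_-,v_+$ with $|v_\pm-v|=O(1/n)$ and
$$1\{F_i(y;\eta')\le v_-\}\le1\{F_i(y;\eta)\le v\}\le1\{F_i(y;\eta')\le v_+\}$$
for all $i$ and $y$. Then
$$R(v_-,\eta')-O(\sqrt n\,\omega_n)\le R(v,\eta)\le R(v_+,\eta')+O(\sqrt n\,\omega_n).$$
Finally, $R(\cdot,\theta)$ equals $Z_U$ on $[0,1]$. By Bernstein's inequality, w.o.p. it oscillates by at most $n^{-1/5}$ on intervals of length $O(1/n)$. ∎

*Proof of Proposition 4.* In [1, Appendix C], A12 is used only to show that the term labelled (c) is uniformly $o_P(1)$. That term is $Z_U-R(\cdot,\hat\theta)$. The same appendix derives from assumption A8 both the Lipschitz hypothesis of Lemma 8 and the uniform expansion
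$$q_i(v,\eta)=v-g_i(v,\theta_0)^\top(\eta-\theta_0)+o(|\eta-\theta_0|),$$
with equicontinuous $g_i$. For $\rho_n=M/\sqrt n$ we may therefore take $\omega_n=o(n^{-1/2})$. Since $\sqrt n(\hat\theta-\theta_0)$ is tight and $M$ is arbitrary, Lemma 8 gives the required bound. ∎

Under (R1), the Fisher informations are bounded, so $\|\sqrt{f_i(\cdot;\eta)}-\sqrt{f_i(\cdot;\eta')}\|_2\le C|\eta-\eta'|$. This implies the Lipschitz hypothesis of Lemma 8. It also gives $P_\theta(Y_i\in A)\le2P_\eta(Y_i\in A)+C|\eta-\theta|^2$, so we may take $\omega_n=\tilde O(1/n)$. Hence w.o.p., uniformly in $v$,
$$Z_{\hat U}(v)=Z_U(v)+d_n(v)+O(n^{-1/5}),\qquad d_n(v)=n^{-1/2}\sum_i\big(q_i(v,\hat\theta)-v\big).\tag{3}$$
By Lemmas 5 and 7, $d_n'=O(L)$ on each compact subinterval of $(0,1)$.

## 4. Randomized residuals

Define the tempered functions
$$\lambda_i(\vartheta,\eta,u)=l_i(Q_i(u;\eta);\vartheta)-l_i(Q_i(u;\eta);\eta),\qquad \varepsilon_i(\vartheta,\eta,u)=e_i(Q_i(u;\eta);\vartheta),$$
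and $\psi_i(\eta,u)=\varepsilon_i(\eta,\eta,u)$. Note that $\int_0^1\psi_i(\eta,u)\,du=0$ for every $\eta$.

### 4.1 Construction

Let $\Gamma(u)=n^{-1}\sum_i\partial_u\psi_i(\theta_0,u)\,\partial_u\psi_i(\theta_0,u)^\top$. We first show that $\Gamma$ is nondegenerate on average.

Differentiating $E_\vartheta e_i=0$ gives $A_n=n^{-1}\sum_iE[e_i\nabla l_i^\top]$. By Cauchy–Schwarz, $n^{-1}\sum_i\int(w^\top\psi_i(\theta_0,u))^2du\ge c$ for unit vectors $w$. Clamping $u$ to $[a_0,1-a_0]$ changes $\psi_i$ by a uniformly small amount in $L^2$ when $a_0$ is small. The Poincaré inequality $\operatorname{Var}h(U)\le\int(h')^2$ therefore gives $\int_{a_0}^{1-a_0}\Gamma\succeq c'\,\mathrm{Id}$ for some fixed $a_0>0$.

Since $\Gamma$ is uniformly Lipschitz on $[a_0,1-a_0]$, we can split this interval into a fixed number of equal *blocks* so that
$$\sum_j\Gamma(v_j)\succeq c\,\mathrm{Id}\quad\text{whenever one point $v_j$ is chosen from each block.}\tag{4}$$

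Split each block into $L^8$ equal *cells*, of length $b\asymp L^{-8}$. Call their endpoints *grid points*. For $u\in(0,1)^n$, choose in each block the leftmost cell having an endpoint that minimizes $|Z_u|$ over the grid points of that block. Let $J(u)$ be the set of chosen cells. There are $\tilde O(1)$ possible sets $J$.

Fix a smooth $\chi\ge0$ with compact support in $(0,1)$ and integral 1. For each $J$ define
$$\varphi_i^J(v)=\partial_u\psi_i(\theta_0,v)\sum_{[t,t+b]\in J}\chi\Big(\frac{v-t}b\Big),\qquad \Phi^J_{i,\xi}(v)=v+n^{-1/2}\xi^\top\varphi_i^J(v).$$
For $|\xi|\le L^{11}$, each $\Phi^J_{i,\xi}$ is an increasing diffeomorphism of $(0,1)$. It fixes all grid points and all points outside the chosen cells. Let $\Phi^J_\xi$ act coordinatewise on $(0,1)^n$. It preserves $Z_u$ at grid points, so it preserves $J(u)$.

Take $\xi\sim\mathcal N(0,L^{-8}\mathrm{Id})$ independent of the data, and let $\gamma$ be its density. W.o.p. $|\xi|\le L^{-3}$. On this event define the *randomized residuals*
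$$X=\big(\Phi_\xi^{J(\hat U)}\big)^{-1}(\hat U),$$
and otherwise put $X=\hat U$.

**Lemma 9.** W.o.p. $K(X)=T$.

*Proof.* Bernstein's inequality on a $1/n$-grid shows that w.o.p. $Z_U$ oscillates by $O(L^{-3})$ on every cell. By (3), so does $Z_{\hat U}$.

Group the cells of a block into $L^4$ consecutive pieces of equal length, and reveal the numbers of $U_i$ in these pieces one at a time. Suppose all earlier increments of $Z_U$ over pieces are smaller than $L^{-5/2}$ in absolute value. The next count is then conditionally binomial, with at least $a_0n$ trials and success probability of order $L^{-4}$. Its atoms are $O(L^2/\sqrt n)$. So the next increment is also smaller than $L^{-5/2}$ with conditional probability $O(L^{-1/2})\le1/2$. Therefore, except with probability $2^{-L^4}$, some increment is at least $L^{-5/2}$ in absolute value.

Put $\zeta=L^{-5/2}/4$. The function $d_n$ varies by $O(L^{-3})$ on a piece. By (3), w.o.p. the values of $Z_{\hat U}$ at the grid points of each block have range at least $2\zeta$. In particular $T\ge\zeta$.

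If these values all have one sign, the smallest absolute value is at most $T-2\zeta$. Otherwise it is $O(L^{-3})$. In both cases,
$$|Z_{\hat U}|\le T-\zeta+O(L^{-3})\quad\text{on the chosen cell.}$$
Passing from $\hat U$ to $X$ moves points within their cells by $O(L^{-3}/\sqrt n)$. The same bound therefore holds for $|Z_X|$. So neither supremum is determined in the chosen cells, and elsewhere $Z_X=Z_{\hat U}$. ∎

### 4.2 The joint density

Call a function *tame* if it and its parameter derivatives of order at most three are uniformly $\tilde O(1)$. In these derivatives the variables $x$ and $\delta$ below are held fixed. Put $\hat\delta=\sqrt n(\hat\theta-\theta)$.

**Proposition 10.** There are a set $\mathcal G\subset(0,1)^n$, independent of $\theta$, and positive probability densities $m_\theta$ on $\mathcal D=\mathcal G\times\{|\delta|<L^{11}\}$ with the following properties.

**(a)** The law of $(X,\hat\delta)$ under $P_\theta$ is within negligible total variation distance of $m_\theta$.

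**(b)** With $\eta=\theta+\delta/\sqrt n$,
$$\log m_\theta(x,\delta)=c_n(\theta)+a(x,\eta)-\delta^\top S(x,\eta)-\tfrac12\delta^\top I_n(\eta)\delta+n^{-1/2}r(x,\eta,\delta),\tag{5}$$
where $c_n,a,S,r$ are tame. Also $S=O(L^{10})$, and w.o.p. $S(X,\hat\theta)=n^{-1/2}\nabla\ell(\hat\theta)$.

**(c)** In the setting of Theorem 2, $S=0$ and $r$ does not depend on $x$.

*Proof.* **Step 1: the set $\mathcal G$.** Let $\mathcal G$ be the open set of $x$ such that $|\mathbb G_xh|<L^2$, for all parameter values and all $J$, for each of these functions $h$:

1. the $(\vartheta,\eta)$-derivatives of $\lambda$ and $\varepsilon$ of orders $0$ to $6$;
2. $b^2(\varphi^J)'$ and $b\,\partial_u\psi(\eta,\cdot)(\varphi^J)^\top$.

These functions and their first derivatives in the parameters and in $\operatorname{logit}u$ have uniform polynomial bounds.

Apply Lemma 6 to $u\mapsto h_i(F_i(Q_i(u;\theta);\eta'))$, treating $\eta'$ as an extra parameter. Its integral differs from $\int h_i$ by $O(|\eta'-\theta|)$. Setting $\eta'=\hat\theta$ gives $\mathbb G_{\hat U}h=O(L)$ w.o.p. Since $\mathbb G_Xh-\mathbb G_{\hat U}h=O(|\xi|)$, we have $X\in\mathcal G$ w.o.p.

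**Step 2: recovering $\xi$.** Fix $J$ and drop it from the notation. For $x\in\mathcal G$ and $|\xi|\le L^{11}$, put
$$u=\Phi_\xi(x),\qquad y_i=Q_i(u_i;\eta),\qquad G(x,\eta,\xi)=\mathcal E(y,\eta)=\mathbb G_u\psi(\eta,\cdot)+n^{-1/2}e_0(\eta).$$
By the definition of $\mathcal G$, we have $G(x,\eta,0)=O(L^2)$ and
$$\partial_\xi G=M(\eta)+\tilde O(n^{-1/2}),\qquad M(\eta)=n^{-1}\sum_i\int\partial_u\psi_i(\eta,v)\,\varphi_i(v)^\top dv.$$
By (4), $M(\theta_0)\succeq cb\,\mathrm{Id}$. Also $M(\eta)-M(\theta_0)=O(b|\eta-\theta_0|)$. Hence $\|M(\eta)^{-1}\|=O(L^8)$ on a small fixed ball.

The map $\xi\mapsto\xi-M^{-1}G$ is therefore a contraction of $\{|\xi|\le L^{11}\}$ into itself. So $G$ has a unique zero $\xi(x,\eta)$ there, and $\xi(x,\eta)=O(L^{10})$. It is smooth by the implicit function theorem.

For $h$ of type 1, $\mathbb G_{\Phi_\xi(x)}h=O(L^2+|\xi|)$. Any derivative of this expression that involves $\xi$ is $O(1)$, because it brings a factor $n^{-1/2}$ and involves only coordinates in $[a_0,1-a_0]$. Implicit differentiation shows that $\xi(x,\eta)$ is tame. Substituting $\xi=\xi(x,\eta)$, the chain rule gives:

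$(*)$ If $h$ is a parameter derivative of $\lambda$ or $\varepsilon$ of order at most three, then $\mathbb G_uh(\vartheta,\eta,\cdot)$ is $O(L^{10})$ and is tame in $(\vartheta,\eta)$.

**Step 3: change of variables.** On $\mathcal D$, define $\iota(x,\delta)=(y,\xi)$, using $J=J(x)$, $\eta=\theta+\delta/\sqrt n$ and $\xi=\xi(x,\eta)$.

This map is injective. Indeed, by $(*)$,
$$n^{-1/2}\partial_\vartheta\mathcal E(y,\vartheta)=-A_n(\eta)+\tilde O(n^{-1/2})\qquad\text{for }|\vartheta-\theta|\le L^{11}/\sqrt n.$$
So $\eta$ is the only zero of $\mathcal E(y,\cdot)$ in that ball. Thus $y$ determines $\eta$, then $u$, then $J=J(u)$. Together with $\xi$, these determine $x$.

To find the Jacobian for fixed $J$, consider three local coordinate systems on $\mathbb R^{n+2k}$:
$$(y,\xi,\eta),\qquad(y,\xi,\mathcal E),\qquad(x,\eta,\mathcal E).$$
The passage from the first to the second has Jacobian $|\det\partial_\vartheta\mathcal E(y,\eta)|$. The passage from the first to the third, through $(x,\xi,\eta)$, has Jacobian
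$$|\det\partial_\xi G|\prod_i\frac{f_i(y_i;\eta)}{\Phi'_{i,\xi}(x_i)}.$$
The passage from the third to the second preserves $\mathcal E$. Its restriction to $\mathcal E=0$ is the map $(x,\eta)\mapsto(y,\xi)$, whose Jacobian is therefore the first of these quantities divided by the second.

Apply the change of variables formula on each Borel set where $J(x)$ is constant. The law of $(Y,\xi)$, restricted to $\iota(\mathcal D)$, pulls back to the subprobability density
$$\tilde m_\theta(x,\delta)=\underbrace{\gamma(\xi)\prod_i\Phi'_{i,\xi}(x_i)\;\frac{|\det(n^{-1/2}\partial_\vartheta\mathcal E(y,\eta))|}{|\det\partial_\xi G|}}_{=:\ \exp a(x,\eta)}\ \exp\sum_i\lambda_i(\theta,\eta,u_i).\tag{6}$$

W.o.p. $(X,\hat\delta)\in\mathcal D$ and $G(X,\hat\theta,\xi)=0$. By uniqueness of the zero, $(Y,\xi)=\iota(X,\hat\delta)$ on this event. Hence the mass of $\tilde m_\theta$ differs negligibly from 1, and its normalization $m_\theta=e^{c_n(\theta)}\tilde m_\theta$ satisfies (a).

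**Step 4: tameness.** Each factor of $\exp a$ has a tame logarithm.

- $\log\gamma(\xi)$ is a quadratic in $\xi$ with coefficients $\tilde O(1)$.
- Since $\int\varphi_i'=0$, the sum $\sum_i\log\Phi'_{i,\xi}(x_i)$ equals $\xi^\top\mathbb G_x\varphi'$ plus a remainder. The remainder and its $\xi$-derivatives are $\tilde O(1)$.
- The two matrices in (6) are tame by Step 2, and their inverses are $\tilde O(1)$.

Next write $\sum_i\lambda_i(\vartheta,\eta,u_i)=\sqrt n\,\mathbb G_u\lambda+n\bar\lambda$, where $\bar\lambda=n^{-1}\sum_i\int\lambda_i$. At $\vartheta=\eta$ we have $\lambda_i=0$, $\partial_\vartheta\bar\lambda=0$ and $\partial^2_\vartheta\bar\lambda=-I_n(\eta)$. Expand the first term to first order in $\vartheta$ and the second to second order, with integral remainders, and set $\vartheta=\eta-\delta/\sqrt n$. This gives (5) with
$$S(x,\eta)=\mathbb G_u\partial_\vartheta\lambda(\eta,\eta,\cdot)=n^{-1/2}\sum_i\nabla l_i(y_i;\eta).$$
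The claims about $S$ and $r$ follow from $(*)$.

It follows that $|\partial_\theta^j\tilde m_\theta|\le\tilde O(1)\,\tilde m_\theta$ for $j\le3$. Since $\mathcal D$ does not depend on $\theta$, integration shows that $c_n$ is tame. This proves (b).

In the setting of Theorem 2, $G=0$ is the likelihood equation. So $S=0$ and
$$\sum_i\lambda_i=n\big[(\theta-\eta)^\top\nabla\Lambda(\eta)-\Lambda(\theta)+\Lambda(\eta)\big],$$
which proves (c). ∎

## 5. Proof of Theorem 1

By Proposition 10(a), we may change $(X,\hat\delta)$ on an event of negligible probability so that it has density exactly $m_\theta$. For $A\subset\mathcal G$, write $m_\theta(A)$ for the marginal probability.

**Slow variation in the parameter.** By (5), $|\partial^j_\vartheta m_\vartheta(A)|\le\tilde O(1)\,m_\vartheta(A)$ for $j\le2$, uniformly in $A$. Hence $m_\vartheta(A)\le2m_\theta(A)$ for $\vartheta\in N$, and
$$m_\vartheta(A)=m_\theta(A)+\nabla m_\theta(A)^\top(\vartheta-\theta)+\tilde O\big(m_\theta(A)/n\big).\tag{7}$$

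The level sets of $K$ are Lebesgue null, because $K(x)=t$ forces some $x_i$ into the finite set $\{j/n\pm t/\sqrt n:0\le j\le n\}$. Therefore
$$W(x)=m_\theta\{x':K(x')\ge K(x)\}$$
is exactly uniform under $m_\theta$. Write $W$ also for $W(X)$, and put
$$g(w)=\nabla_\vartheta\,m_\vartheta\{x:W(x)\le w\}\big|_{\vartheta=\theta}.$$
Then $g(0)=g(1)=0$. The derivative bound applied to $\{w<W\le w'\}$ shows that $g$ is Lipschitz with constant $\tilde O(1)$.

**Approximate independence.** Put $D=\hat\delta+I_n(\theta)^{-1}S(X,\theta)$. Replacing $\eta$ by $\theta$ in (5) costs $\tilde O(n^{-1/2})$. Now complete the square, and recall that $S=O(L^{10})$ while $\delta$ ranges over a ball of radius $L^{11}$. We obtain
$$\sup_{x\in\mathcal G}d_{TV}\big(\operatorname{Law}(D\mid X=x),\ \mathcal N(0,I_n(\theta)^{-1})\big)=\tilde O(n^{-1/2}).\tag{8}$$
The same bound then holds conditionally on $W$. By (2) and Proposition 10(b), w.o.p. $V=D+\tilde O(n^{-1/2})$.

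**Expansion of the p-value.** By Lemma 9 and Proposition 10(a), $P_\vartheta(T\ge t)-m_\vartheta(K\ge t)$ is negligible, uniformly in $t$ and $\vartheta$. The sets $\{K\ge t\}$ and $\{W\le m_\theta(K\ge t)\}$ differ by a null set. So (7), Lemma 7 and the bound $|g(W)|=\tilde O(W)$ give, w.o.p.,
$$\big|p-W-n^{-1/2}g(W)^\top D\big|\le\kappa W/n+\nu_n'.\tag{9}$$
Here $\nu'_n$ is negligible and $\kappa$ is a power of $L$. Take $\kappa\ge L^{11}$ large enough to bound also $|D|$ and the Lipschitz constant of $g$.

**Conclusion.** Fix $\alpha$. For $|d|\le\kappa$, put $w_d=\alpha-n^{-1/2}g(\alpha)^\top d$. Since $|g(\alpha)|\le\kappa\min(\alpha,1-\alpha)$,
$$w_d\in[0,1],\qquad|w_d-\alpha|\le\kappa^2\alpha/\sqrt n.$$
The two functions $w\mapsto w+n^{-1/2}g(w)^\top d\pm\kappa w/n$ have slope at least $1/2$, and they equal $\alpha+\tilde O(\alpha/n)$ at $w_d$. By (9), there is a deterministic $s_n=\tilde O(\alpha/n)+2\nu'_n$ such that, up to negligible errors,
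$$P(W\le w_D-s_n)\le P_\theta(p\le\alpha)\le P(W\le w_D+s_n).\tag{10}$$

Let $D'$ be independent of $W$, with law $\mathcal N(0,I_n(\theta)^{-1})$ conditioned on $|D'|\le\kappa$. For $s=\pm s_n$,
$$P(W\le w_D+s)=\int_0^1P(v\le w_D+s\mid W=v)\,dv.$$
Replacing $D$ by $D'$ changes the integrand only when $|v-\alpha-s|\le\kappa^2\alpha/\sqrt n$. On that interval the change is $\tilde O(n^{-1/2})$, by (8). The integral therefore changes by $\tilde O(\alpha/n)$.

Finally, $D'$ is symmetric and $w_{D'}\in[0,1]$, so
$$P(W\le w_{D'}+s)=Ew_{D'}+O(s_n)=\alpha+O(s_n).$$
With (10), this proves Theorem 1. ∎

## 6. The exact coefficient

We use the following standard results.

- The uniform empirical process can be coupled with a Brownian bridge so that w.o.p. $\|Z_U-\mathbb B\|_\infty\le L^2/\sqrt n$ [16].
- For a nonzero centred continuous Gaussian process $\mathbb Z$ on $[0,1]$, the function $t\mapsto P(\|\mathbb Z\|_\infty\le t)$ is log-concave. Adding an independent centred Gaussian process cannot increase it (Anderson's inequality). Also $t^{-2}\log P(\|\mathbb Z\|_\infty>t)\to-1/(2\max_v\operatorname{Var}\mathbb Z(v))$ as $t\to\infty$. See [17].
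- On a ball, $\|f\|_{C^2}\le C\|f\|_{C^0}^{1/3}\|f\|_{C^3}^{2/3}$.

**Lemma 11.** In the setting of Theorem 2, $H(\cdot|\theta)$ is a homeomorphism from $[0,\infty]$ to $[0,1]$, and
$$\sup_t|P_\theta(T\ge t)-1+H(t|\theta)|=O(n^{-1/16}).$$

*Proof.* For a small fixed $h$, the increment $\mathbb Z_\theta(\frac12+h)-\mathbb Z_\theta(\frac12)$ has variance $h-O(h^2)\ge h/2$. Hence $H(t)\le Ct$ and $H(t)<1$ for finite $t$.

The bridge $\mathbb B$ is the sum of $\mathbb Z_\theta$ and an independent Gaussian process. Anderson's inequality and Kolmogorov's series give $H(t)\ge e^{-C/t^2}$ for $t\le1$. So $\log H$ is finite, concave and negative on $(0,\infty)$, and tends to 0. It is therefore continuous and strictly increasing.

Let $0<\sigma\le1$. For $t\ge2\sigma$, concavity gives
$$H(t+\epsilon)-H(t)\le\epsilon|\log H(\sigma)|/\sigma\le C\epsilon/\sigma^3.$$
For $t\le2\sigma$, the left side is at most $C(\sigma+\epsilon)$. Taking $\sigma=\epsilon^{1/4}$ shows that $H$ is uniformly Hölder of order $1/4$.

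Taylor expansion of $F(y;\hat\theta)$, together with (2), gives w.o.p.
$$T=\sup_v\Big|Z_U(v)-\Big(\int_0^v\psi\,du\Big)^{\!\top}I^{-1}\int\psi\,dZ_U\Big|+\tilde O(n^{-1/2}).$$
Let $\psi^*$ be $\psi$ with its argument clamped to $[1/n,1-1/n]$. It has total variation $\tilde O(1)$, so under the coupling $\int\psi^*\,d(Z_U-\mathbb B)=\tilde O(n^{-1/2})$ w.o.p.

Also $\|\psi-\psi^*\|_2=\tilde O(n^{-1/2})$. By Chebyshev's inequality, the integrals of $\psi-\psi^*$ against $Z_U$ and $\mathbb B$ are at most $n^{-1/4}$ in norm, except with probability $\tilde O(n^{-1/2})$. Outside these exceptional events, $|T-\|\mathbb Z_\theta\|_\infty|=O(n^{-1/4})$. The Hölder bound finishes the proof. ∎

*Proof of Theorem 2.* **Step 1: the conditional law.** By Proposition 10(c), under $m_\theta$ the conditional density of $x$ given $\eta$ is proportional to $e^{a(x,\eta)}$. Put
$$\Psi_n(t|\eta)=\frac{\int_{\mathcal G}1\{K(x)\ge t\}\,e^{a(x,\eta)}dx}{\int_{\mathcal G}e^{a(x,\eta)}dx}.$$
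This function is tame, uniformly in $t$. Its derivatives of orders one and two are jointly continuous on $[0,\infty]\times B$, and they vanish at $t=0$ and $t=\infty$.

Lemma 9 and Proposition 10(a) give the following, each up to a negligible error:

- $P_\vartheta(T\ge t)=E_\vartheta[\Psi_n(t|\hat\theta);\,\hat\theta\in B]$;
- $W'=\Psi_n(T|\hat\theta)$ is uniformly distributed;
- $p_{\rm cond}=W'$ w.o.p.

For the last statement, note that the expected total variation distance between two conditional laws is at most twice the distance between the joint laws, and apply Markov's inequality.

**Step 2: convergence of derivatives.** The first statement, tameness and Lemmas 7 and 11 give
$$\sup_{t,\eta}|\Psi_n(t|\eta)-1+H(t|\eta)|=O(n^{-1/16}).$$
By the interpolation inequality, for $n\le n'\le2n$,
$$\sup_t\|\Psi_n(t|\cdot)-\Psi_{n'}(t|\cdot)\|_{C^2}=\tilde O(n^{-1/48}).$$
These bounds are summable along dyadic $n$. Thus $\Psi_n\to1-H$ in $C^2(B)$, uniformly in $t$. In particular $H$ is $C^2$ in $\theta$, and $\Delta$ is continuous on $[0,\infty]\times B$ and vanishes at $t=0$ and $t=\infty$.

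**Step 3: the replicated estimator.** Use the mean parameter $\mu=\nabla\Lambda$, whose MLE is $\hat\mu=n^{-1}\sum_i\tau(Y_i)$. Draw $\vartheta$ from $\Pi$ conditioned on $N$, and let $\hat\mu'$ be the corresponding average for a fresh sample from $P_\vartheta$. Given $\vartheta$, it has mean $\mu(\vartheta)$ and covariance $I(\vartheta)/n$. Expectations in this step are conditional on the data, and the estimates hold w.o.p.

In the posterior case,
$$\nabla(\pi e^\ell)=\big[\nabla\log\pi+n(\hat\mu-\mu(\vartheta))\big]\pi e^\ell.$$
Integrate this over $N$. By (1), the normalized boundary term is negligible. Hence
$$E(\hat\mu'-\hat\mu)=n^{-1}\nabla\log\pi(\hat\theta)+\tilde O(n^{-3/2}).$$
By the normal approximation in the proof of Lemma 7, the second moment matrix of $\mu(\vartheta)-\hat\mu$ is $I(\hat\theta)/n+\tilde O(n^{-3/2})$. So that of $\hat\mu'-\hat\mu$ is $2I(\hat\theta)/n+\tilde O(n^{-3/2})$.

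In the bootstrap case, the first two moments of $\hat\mu'-\hat\mu$ are $0$ and $I(\hat\theta)/n$. In both cases the third absolute moment is $\tilde O(n^{-3/2})$. By Cauchy–Schwarz, the event that the replicated MLE leaves $B$ contributes negligibly to these moments.

Now expand $\Psi_n(T|\cdot)$ to second order in $\mu$ about $\hat\mu$:
$$p_{\rm post}=W'+\frac1n\Big[(\nabla_\theta\log\pi)^\top\nabla_\mu\Psi_n+\operatorname{tr}(I\nabla^2_\mu\Psi_n)\Big]+\tilde O(n^{-3/2}),$$
$$p_{\rm boot}=W'+\frac1{2n}\operatorname{tr}(I\nabla_\mu^2\Psi_n)+\tilde O(n^{-3/2}).$$
We have $\nabla_\mu=I^{-1}\nabla_\theta$ and $\operatorname{tr}(I\nabla^2_\mu\Psi_n)=\operatorname{div}_\theta(I^{-1}\nabla_\theta\Psi_n)$. Step 2 therefore gives, w.o.p.,
$$p=W'-\Delta(T,\theta)/n+o(1/n),$$
with a deterministic bound on the remainder. This is the first assertion.

**Step 4: the rejection probability.** The function $c(\alpha)=\Delta(t_\alpha,\theta)$ is continuous on $[0,1]$ and vanishes at both ends. Since $W'=1-H(T|\theta)+o(1)$ w.o.p., we get $p=W'-c(W')/n+o(1/n)$. Uniformity of $W'$ and uniform continuity of $c$ give the second assertion. ∎

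*Proof of Corollary 3.* The hypotheses of Theorem 2 are checked in Section 7. We have
$$\Delta_{\rm post}=\operatorname{div}(I^{-1}\nabla H)+(\nabla\log\pi)^\top I^{-1}\nabla H,$$
so it suffices to show that $H$ depends on $\theta$. By the Gaussian tail formula, it is enough to show that $\max_v\operatorname{Var}\mathbb Z_\theta(v)$ depends on the shape $s$.

Take the rate equal to 1. Let $h_1,h_2\in L^2(0,1)$ be the quantile functions of the standardized versions of $\log Y$ and $Y$. Then $\operatorname{Var}\mathbb Z_\theta(v)$ equals $v(1-v)$ minus the squared norm of the projection of $1_{[0,v]}$ on $\operatorname{span}(h_1,h_2)$.

As $s\to0$, $s\log Y$ converges to the logarithm of a uniform variable, in law and in its first two moments. So $h_1\to1+\log u$ in $L^2$. Also $\|h_2\|_1\le2\sqrt s$ and $\|h_2\|_2=1$, so $h_2\to0$ weakly. Therefore
$$\operatorname{Var}\mathbb Z_\theta(\tfrac12)\to\tfrac14\big(1-(\log2)^2\big)>0.12.$$

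As $s\to\infty$, $h_2$ converges in $L^2$ to the standard normal quantile function. Hence, uniformly in $v$,
$$\operatorname{Var}\mathbb Z_\theta(v)\le v(1-v)-\mathcal U(v)^2+o(1),$$
where $\mathcal U(v)$ is the standard normal density at its $v$-quantile.

Put $c_0=4\,\mathcal U(\frac12)=1.595\ldots$. Since $\mathcal U''=-1/\mathcal U$, the function $\mathcal U(v)-c_0v(1-v)$ is first concave and then convex on $[0,\frac12]$. It vanishes at both ends and has zero derivative at $\frac12$, so it is nonnegative. By symmetry the same holds on $[\frac12,1]$. The maximal variance is therefore at most $1/(4c_0^2)+o(1)$, which is below $0.10$ for large $s$. ∎

## 7. Checking the assumptions

**Smoothness.** For a Gamma response with shape $s$ and rate $\rho$, write the response as $w(y)=\log(1+e^y)$. Then
$$l=s\log\rho-\log\Gamma(s)+(s-1)\log w(y)-\rho\,w(y)+\log w'(y),$$
where $\Gamma$ now denotes the Gamma function. The functions $w$, $\log w$ and $\log w'$ are tempered. Also $\partial_yl\to s$ as $y\to-\infty$, and $\partial_yl\to-\rho$ as $y\to\infty$. So (R1) holds for the Gamma model.

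It also holds for Gamma regression with $\rho_i=se^{-z_i^\top\beta}$, provided the covariates $z_i$ are bounded and $n^{-1}\sum_iz_iz_i^\top\succeq c\,\mathrm{Id}$.

**Consistency.** Assume (R1), and suppose the superlevel sets of $\ell$ are connected. By (1), for small $\epsilon$, w.o.p. $\ell<\ell(\theta)-cn\epsilon^2$ on the sphere $|\vartheta-\theta|=\epsilon$. By connectedness the same holds outside the sphere. Thus the MLE satisfies (R2).

Integrating over the ball of radius $1/n$ about $\theta$ gives $\int e^{\ell(\vartheta)-\ell(\theta)}\pi(\vartheta)\,d\vartheta\ge cn^{-k}$ w.o.p. So (R3) holds for every proper prior whose density is positive and Lipschitz near $\theta_0$.

In exponential families with convex $\Theta$, connectedness follows from concavity. In Gamma regression, $\ell$ is concave in $s$ and has the form $\ell_1(s)-s\,\ell_2(\beta)$ with $\ell_2$ convex. Given two points of a superlevel set, start at the one with larger $\ell_2$, move $\beta$ along a segment to the other value, and then move $s$. This path stays in the set.

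Theorem 1 therefore applies to both models studied numerically in [1], and Theorem 2 applies to the first.
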